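\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medbreak}

\begin{document}

\title{Small Maximal Independent Sets from One Random Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short direct proof of Eppstein's theorem that an $n$-vertex graph
has at most $3^{4k-n}4^{n-3k}$ maximal independent sets of size at most $k$.
The proof orders the vertices at random, and uses no induction, no case
analysis, and no vertex degrees. The exact bounds of Moon and Moser and of
Nielsen follow from the same argument. We also give self-contained proofs of
the accompanying algorithmic results: the sets can be listed in time
$O(3^{4k-n}4^{n-3k})$, and the chromatic number can be found in time
$O((4/3+3^{4/3}/4)^n)$, here without a 3-coloring subroutine.
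\end{abstract}

\section{Introduction}

Miller and Muller~\cite{MilMul} and Moon and Moser~\cite{MooMos} showed that a
graph on $n$ vertices has at most $3^{n/3}$ maximal independent sets, and
Lawler~\cite{Law} used this fact to compute chromatic numbers in time about
$2.4422^n$. In 2000, Eppstein~\cite{Epp} proved that at most
$3^{4k-n}4^{n-3k}$ of these sets have $k$ or fewer vertices. With a matching
listing algorithm, this reduced the time for coloring to about $2.4150^n$.
Nielsen~\cite{Nie} then found the exact maximum for every $k$; see also
Byskov~\cite{Bys} and Song and Yao~\cite{SonYao}. For coloring, these methods
have since been overtaken by the $2^n n^{O(1)}$ inclusion--exclusion algorithm
of Bj\"orklund, Husfeldt, and Koivisto~\cite{BHK}.

The earlier proofs of the counting bounds that we know of are inductive: they
select a vertex by its degree, relate the maximal independent sets of the graph
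to those of smaller graphs, and verify a recurrence. Eppstein's proof has five
cases. The proof by Song and Yao, for sets of one fixed size, has two cases
with two subcases each. For the Moon--Moser bound there are short inductions by
Vatter~\cite{Vat} and Wood~\cite{Woo}, who credits a similar argument to
Kratsch. Wood's induction, which branches over the closed neighborhood of a
vertex of minimum degree, is the simplest of these, and it can be adapted to
keep track of $k$.

In this paper we do without the recurrence. A maximal independent set splits
the graph into stars centered at its members. In a random ordering of the
vertices, it is not too unlikely that every center comes first in its star, and
no ordering can do this for two different sets. These two observations are the
whole proof of Theorem~\ref{thm:count}. They also show why the answer is a
product of integers with sum $n$: the integers are the sizes of the stars.

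Counting by disjoint events in a random ordering is the method of Lubell's
proof of Sperner's theorem~\cite{Lub}. The event that a vertex precedes its
neighbors is familiar from the probabilistic proof of the Caro--Wei
bound~\cite{AloSpe}. Paturi, Pudl\'ak, and Zane~\cite{PPZ} bound the number of
isolated solutions of a formula in a similar spirit, using a random ordering of
its variables. We have not seen the method applied, through a partition into
stars, to the present problem.

Our main contribution is this proof of the counting bound. So as to recover
the algorithmic bounds of~\cite{Epp} as well, we follow it with a listing
algorithm that has a single branching rule, and with a simplified form of
Eppstein's coloring algorithm. None of the proofs depends on an outside result.

\section{Preliminaries}

Throughout, $G$ is a simple graph with vertex set $V$, $n=|V|$, and $\chi(G)$
is its chromatic number. A set of vertices also stands for the subgraph it
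induces. We write $N[v]$ for the set consisting of $v$ and its neighbors. An
independent set $I$ is {\em maximal} if every vertex outside $I$ has a neighbor
in $I$. Time and space are measured as in~\cite{Epp}, on a unit-cost RAM in
which a subset of $V$ fits in one word.

Put $a=4/3$ and $b=81/64$, so that $1<b<a$ and
$$3^{4k-n}4^{n-3k}=a^nb^k.$$
For every positive integer $d$,
\begin{equation}\label{eq:d}
d\le a^d\,b.
\end{equation}
Indeed, passing from $d$ to $d+1$ multiplies $d/a^d$ by $3(d+1)/(4d)$, so
$d/a^d$ is largest at $d=3$ and $d=4$, where it equals $b$.

\section{Small Maximal Independent Sets}

\begin{theorem}\label{thm:count}
For every real $k\ge0$, an $n$-vertex graph has at most $3^{4k-n}4^{n-3k}$
maximal independent sets of size at most $k$.
\end{theorem}

\begin{proof}
For each such set $I$, fix an assignment of every vertex outside $I$ to a
neighbor in $I$. This partitions $V$ into $t=|I|$ stars centered at the members
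of $I$, with sizes $d_1+\cdots+d_t=n$. Say that an ordering of $V$ {\em favors}
$I$ if each center comes first in its star. A uniformly random ordering
arranges disjoint sets independently, so by~(\ref{eq:d}) it favors $I$ with
probability
$$\frac1{d_1\cdots d_t}\ \ge\ \frac1{a^nb^k}.$$

No ordering favors two different sets $I$ and $J$. If one did, let $v$ be the
first vertex lying in just one of them, say $v\in J\setminus I$. Then $v$ has
an earlier neighbor in $I$. By the choice of $v$ that neighbor also lies in
$J$, contradicting the independence of $J$. The probabilities therefore sum to
at most one, and there are at most $a^nb^k$ sets.
\end{proof}

Equality holds in~(\ref{eq:d}) for $d=3$ and $d=4$. Accordingly the bound is
attained by any disjoint union of $k$ cliques of these two sizes, and hence,
as noted in~\cite{Epp}, for all integers $k$ between $n/4$ and $n/3$. If we
leave out the estimate~(\ref{eq:d}), the proof gives the exact answer under any
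restriction on the sizes.

\begin{theorem}\label{thm:exact}
Let $K$ be a nonempty subset of $\{1,\ldots,n\}$, and let $M$ be the largest
product $d_1\cdots d_t$ of positive integers with sum $n$ and with $t\in K$.
The maximum, over $n$-vertex graphs, of the number of maximal independent sets
with size in $K$ is $M$.
\end{theorem}

\begin{proof}
Each set is favored with probability at least $1/M$, and these events are
disjoint. A disjoint union of cliques of sizes $d_1,\ldots,d_t$ has
$d_1\cdots d_t$ maximal independent sets, all of size $t$.
\end{proof}

The choice $K=\{1,\ldots,n\}$ is the Moon--Moser theorem, and the choices
$K=\{k\}$ and $K=\{1,\ldots,k\}$ are Nielsen's bounds.

\begin{figure}[t]
\begin{tabbing}
// Output $I\cup J$ once for each maximal independent set $J$ of $S$\\
// that has at most $k$ vertices and avoids $F$. Arguments are passed by value.\\
void list (set $S$, set $F$, set $I$, int $k$)\\
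\{ \quad\=\quad\quad\=\quad\quad\=\\
\> if $(S=\emptyset)$ output $I$;\\
\> else if $(k\ge1)$\\
\> \{\\
\>\> let $v$ be a vertex of minimum degree in the subgraph $S$;\\
\>\> for (each $u\in(N[v]\cap S)\setminus F$)\\
\>\> \{\\
\>\>\> list ($S\setminus N[u]$, $F\setminus N[u]$, $I\cup\{u\}$, $k-1$);\\
\>\>\> $F=F\cup\{u\}$;\\
\>\> \}\\
\> \}\\
\}
\end{tabbing}
\caption{Listing the maximal independent sets of size at most $k$.}
\label{fig:list}
\end{figure}

To list the sets deterministically we use the minimum-degree branching of
Kratsch and Wood, together with a set of forbidden vertices to prevent
repetitions, as in the algorithm of Bron and Kerbosch~\cite{BroKer}. The
recursive calls can again be counted by disjoint events.

\begin{theorem}\label{thm:list}
For every integer $k\ge0$, the maximal independent sets of size at most $k$ in
an $n$-vertex graph can be listed, each exactly once, in time
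$O(3^{4k-n}4^{n-3k})$.
\end{theorem}

\begin{proof}
Call list$(V,\emptyset,\emptyset,k)$, shown in Figure~\ref{fig:list}. When
$S\ne\emptyset$, each maximal independent set $J$ of $S$ meets $N[v]$. Those
containing a given vertex $u$ are exactly the sets formed by adding $u$ to a
maximal independent set of $S\setminus N[u]$. The updates to $F$ leave $J$ to
just one branch, that of its first member in the loop. So the specification in
the figure holds, by induction on $|S|$.

For the running time, walk down the recursion tree from the root to a leaf,
choosing a uniformly random child at each step. Suppose a step deletes
$d=|N[u]\cap S|$ vertices. Since $v$ has minimum degree, there were at most $d$
children to choose from, so the step has probability at least
$1/d\ge1/(a^db)$. A call with $|S|=m$ lies at most $k$ steps below the root,
and these steps delete $n-m$ vertices in all. The walk therefore reaches it
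with probability at least $1/(a^{n-m}b^k)$. No walk meets two calls with the
same $m$, so there are at most $a^{n-m}b^k$ such calls.

Give each call its own $m\times m$ adjacency matrix, with the original vertex
names and marks for $F$, and keep $I$ in one word. A call then takes time
$O((m+1)^3)$, including the preparation of its children's arguments. The total
is
$$O\Bigl(a^nb^k\sum_{m\ge0}(m+1)^3a^{-m}\Bigr)=O(a^nb^k),$$
because the series converges.
\end{proof}

\section{Chromatic Number}

Following Eppstein, we build a coloring one class at a time, and require each
new class to be no larger than the average of the preceding ones. His algorithm
first runs an $O(1.3289^n)$ 3-coloring algorithm~\cite{BeiEpp} on every induced
subgraph. It turns out that we may omit this phase and start from the empty
set, as in Figure~\ref{fig:chi}. The early rounds are paid for by applying
Theorem~\ref{thm:count} twice, in the way that Byskov, Madsen, and
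Skjernaa~\cite{BMS} count maximal bipartite subgraphs.

\begin{figure}[t]
\begin{tabbing}
int chi (graph $G$)\\
\{ \quad\=\quad\quad\=\quad\quad\=\quad\quad\=\\
\> set $X[\emptyset]=0$, and $X[S]=\infty$ for every other $S\subseteq V$;\\
\> for ($j=0$; $j<n$; $j$++)\\
\>\> for (each $S$ with $X[S]=j$)\\
\>\>\> for (each maximal independent set $I$ of $V\setminus S$ with
$j\,|I|\le|S|$)\\
\>\>\>\> if $(X[S\cup I]=\infty)$ $X[S\cup I]=j+1$;\\
\> return $X[V]$;\\
\}
\end{tabbing}
\caption{Computing the chromatic number in rounds $j=0,1,\ldots,n-1$.}
\label{fig:chi}
\end{figure}

\begin{lemma}\label{lem:correct}
The algorithm of Figure~\ref{fig:chi} returns $\chi(G)$.
\end{lemma}

\begin{proof}
A set with $X[S]=j$ is a union of $j$ independent sets, so $X[V]\ge\chi(G)$.

Conversely, take an optimal coloring $C_1,\ldots,C_{\chi(G)}$ whose sequence of
class sizes is lexicographically largest, and put $S_j=C_1\cup\cdots\cup C_j$.
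The sizes are nonincreasing, or we could exchange two classes; thus
$j\,|C_{j+1}|\le|S_j|$. Moreover $C_{j+1}$ is a maximal independent set of
$V\setminus S_j$, or we could move a vertex into it from a later class. So if
$X[S_j]=i\le j<\chi(G)$, then round $i$ tries $I=C_{j+1}$ with $S=S_j$, and
leaves $X[S_{j+1}]\le i+1\le j+1$. Starting from $X[S_0]=0$, we obtain
$X[V]\le\chi(G)$.
\end{proof}

\begin{theorem}\label{thm:chi}
The chromatic number of an $n$-vertex graph can be found in time
$O((4/3+3^{4/3}/4)^n)$ and space $O(2^n)$.
\end{theorem}

\begin{proof}
We run the algorithm of Lemma~\ref{lem:correct}, using
Theorem~\ref{thm:list} for the innermost loop. The array $X$ dominates the
space, and scanning it once per round takes time $O(n2^n)$ in all. Each set $S$
is processed in at most one round $j$, at a cost of
$O(a^{n-|S|}b^{|S|/j})$ if $j\ge1$. By the binomial theorem, the rounds with
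$j\ge3$ together cost at most a constant times
$$\sum_{S\subseteq V}a^{n-|S|}b^{|S|/3}=(a+b^{1/3})^n
=\Bigl(\frac43+\frac{3^{4/3}}4\Bigr)^n.$$

Round 0 costs $O(a^nb^n)$. Round 1 processes at most $a^nb^n$ sets, each in
time $O(a^n)$. A set processed in round 2 is the union of a maximal independent
set $I$ of $V$ and a maximal independent set $J$ of $V\setminus I$, with
$p=|I|\ge q=|J|$. By Theorem~\ref{thm:count}, the sets with given $p$ and $q$
cost at most a constant times
$$a^nb^p\cdot a^{n-p}b^q\cdot a^{n-p-q}b^{(p+q)/2}
=a^{3n}\,\frac{b^{3(p+q)/2}}{a^{2p+q}}\le a^{3n},$$
since $b<a$ and $3(p+q)/2\le2p+q$. The first three rounds thus take time
$O(n^2a^{3n})$. This is within the stated bound, because
$a^3=64/27<2.4<a+b^{1/3}$.
\end{proof}

\section{Finding a Coloring}

Whenever the algorithm assigns a value to $X[S\cup I]$, let it also record $S$
as the predecessor of $S\cup I$. The chain of predecessors leads from $V$ to
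$\emptyset$ in $X[V]=\chi(G)$ steps, and the differences of consecutive sets
are independent and partition $V$. An optimal coloring is therefore obtained
within the time and space bounds of Theorem~\ref{thm:chi}.

\section{Conclusions}

The bounds of Moon and Moser, Eppstein, and Nielsen all express one fact: each
maximal independent set has to itself a fraction $1/(d_1\cdots d_t)$ of the
vertex orderings, where the $d_i$ are the sizes of its stars.

We chose the stars arbitrarily, which costs nothing in a disjoint union of
cliques. In other graphs there is room to spare, since the disjointness
argument needs only that each vertex outside $I$ have {\em some} earlier
neighbor in $I$. Can this larger event be used to give equally direct proofs
for restricted classes of graphs? A natural first target is the bound $2^{n/2}$
of Hujter and Tuza~\cite{HujTuz} for triangle-free graphs.

\begin{thebibliography}{99}

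\bibitem{AloSpe} N. Alon and J. H. Spencer.
{\em The Probabilistic Method}. Wiley, 1992.

\bibitem{BeiEpp} R. Beigel and D. Eppstein.
3-coloring in time $O(1.3289^n)$.
{\em J. Algorithms} 54:168--204, 2005.

\bibitem{BHK} A. Bj\"orklund, T. Husfeldt, and M. Koivisto.
Set partitioning via inclusion-exclusion.
{\em SIAM J. Comput.} 39:546--563, 2009.

\bibitem{BroKer} C. Bron and J. Kerbosch.
Algorithm 457: finding all cliques of an undirected graph.
{\em Commun. ACM} 16:575--577, 1973.

\bibitem{Bys} J. M. Byskov.
Enumerating maximal independent sets with applications to graph colouring.
{\em Oper. Res. Lett.} 32:547--556, 2004.

\bibitem{BMS} J. M. Byskov, B. A. Madsen, and B. Skjernaa.
On the number of maximal bipartite subgraphs of a graph.
{\em J. Graph Theory} 48:127--132, 2005.

\bibitem{Epp} D. Eppstein.
Small maximal independent sets and faster exact graph coloring.
{\em J. Graph Algorithms Appl.} 7:131--140, 2003.
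Preprint on arXiv, November 2000.

\bibitem{HujTuz} M. Hujter and Zs. Tuza.
The number of maximal independent sets in triangle-free graphs.
{\em SIAM J. Discrete Math.} 6:284--288, 1993.

\bibitem{Law} E. L. Lawler.
A note on the complexity of the chromatic number problem.
{\em Inform. Process. Lett.} 5:66--67, 1976.

\bibitem{Lub} D. Lubell.
A short proof of Sperner's lemma.
{\em J. Combin. Theory} 1:299, 1966.

\bibitem{MilMul} R. E. Miller and D. E. Muller.
A problem of maximum consistent subsets.
IBM Research Report RC-240, 1960.

\bibitem{MooMos} J. W. Moon and L. Moser.
On cliques in graphs.
{\em Israel J. Math.} 3:23--28, 1965.

\bibitem{Nie} J. M. Nielsen.
On the number of maximal independent sets in a graph.
BRICS Report RS-02-15, 2002.

\bibitem{PPZ} R. Paturi, P. Pudl\'ak, and F. Zane.
Satisfiability coding lemma.
{\em Chicago J. Theoret. Comput. Sci.}, article 11, 1999.

\bibitem{SonYao} C. Song and B. Yao.
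Maximizing the number of maximal independent sets of a fixed size.
arXiv:2012.06066, 2020.

\bibitem{Vat} V. Vatter.
Maximal independent sets and separating covers.
{\em Amer. Math. Monthly} 118:418--423, 2011. arXiv:0911.4204.

\bibitem{Woo} D. R. Wood.
On the number of maximal independent sets in a graph.
{\em Discrete Math. Theor. Comput. Sci.} 13(3):17--20, 2011. arXiv:1104.1243.

\end{thebibliography}

\end{document}
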